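\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\ha}{\hat\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Releasing the Ratchet:\\ Screening Many Agents with Unrestricted Menus}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal offers one-period contracts to a continuum of privately informed agents. Ekmekci, Maestri, and Wei give a condition for information revelation that covers one class of mechanisms, low priors, and patient players. We give a necessary and sufficient condition that covers all equilibria, all priors, and all discount factors. It shows that a sufficiently patient principal can always do better than pooling, however similar the types are. We also characterize her best profit in the patient limit. It exceeds both the pooling and the exclusion profit exactly when the prior is below a cutoff. Finally, we show that the earlier condition is not necessary even within the earlier class of mechanisms, and we derive the one that is.

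\medskip
\noindent\textit{Keywords:} ratchet effect, limited commitment, revelation principle, random dismissal\\
\textit{JEL classification:} C73, D82, D86
\end{abstract}

\section{Introduction}

A worker who shows that he is productive invites a tougher contract. Unless his employer can credibly promise otherwise, he will hide what he knows. Ekmekci, Maestri, and Wei (2025), henceforth EMW, observe that a large workforce can make such promises credible: the employer keeps her word to early revealers because she wants later ones to come forward.

Their Theorem 3 addresses when this works. It states that a patient principal elicits information if the gain from identifying an efficient agent exceeds a certain cost, and pools if the inequality is reversed. The theorem is confined to \emph{sequential revelation mechanisms}, in which all agents who have not declared themselves efficient receive the same contract. It also assumes that efficient agents are not too common and that the cost difference between the types is concave. EMW leave open whether the restriction on mechanisms is without loss, and what happens at intermediate priors.

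This paper answers both questions. We first reduce all equilibria to \emph{queue mechanisms}, at the cost of one period of delay (Theorem \ref{t:rp}). Agents sort themselves so that, among those who remain unidentified, the principal is exactly indifferent between pooling and excluding the inefficient type. These agents are then called at random dates to reveal their types.

Our main result is a necessary and sufficient condition for pooling to be optimal among all equilibria (Theorem \ref{t:main}). It applies at every prior and discount factor and does not need a concave cost difference. For patient players the answer is unconditional: \emph{pooling is never optimal.} The restriction to sequential revelation is therefore with loss. The missing instrument is the random dismissal of agents who report that they are inefficient.

We then characterize the limit of the principal's best profit at every prior (Theorem \ref{t:limit}). She gains over both pooling and exclusion if and only if the prior is below a cutoff. The cutoff lies strictly inside the interval of priors left open by EMW.

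Lastly, we return to sequential revelation mechanisms. The necessity half of EMW's theorem fails in their own parametric family (Proposition \ref{p:ex}). Theorem \ref{t:srm} gives the correct condition for that class, including the boundary case.

\medskip
\noindent\textbf{Related Literature.} The formal study of the ratchet effect goes back to Freixas, Guesnerie, and Tirole (1985) and Laffont and Tirole (1988). In a closely related one-agent model, Gerardi and Maestri (2020) show that a patient principal either pools or excludes the inefficient type at once. These two outcomes are our benchmark.

From EMW we take the model, the staggering of revelation, the frontloading of rents, and the punishment used at low beliefs. The pooling of enforcement constraints across workers is due to Levin (2002), and reversion to the worst equilibrium follows Abreu (1988). Golosov and Iovino (2021) find, in a model of social insurance, that each agent should reveal everything or nothing, with the roles possibly assigned by lottery. Our random calls resemble theirs.

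Bester and Strausz (2001) and Doval and Skreta (2022) prove revelation principles for one agent under limited commitment. Ours is specific to the present game. It rests on splitting beliefs, as in Aumann and Maschler (1995), at the kink of the principal's punishment payoff.

\section{Model}

\subsection{Agents and Payoffs}

There is a unit mass of agents. Time is $t=0,1,\dots$, the discount factor is $\delta\in(0,1)$, and payoffs are multiplied by $1-\delta$. Each agent is independently the low-cost type $L$ with probability $\alpha\in(0,1)$, and otherwise the high-cost type $H$. Types are private and permanent.

A contract $(q,x)$ gives the principal $v(q)-x$ and a type-$\theta$ agent $x-C_\theta(q)$. Here $q\in[0,\bar q]$, and $x$ lies in a compact interval with $[0,C_H(\bar q)]$ in its interior. The function $v$ is differentiable, strictly increasing, and strictly concave. Each $C_\theta$ is smooth, strictly increasing, and convex. All three vanish at zero, and $\Delta C:=C_H-C_L$ has a positive derivative. The surplus $\pi_\theta:=v-C_\theta$ attains its maximum $\pi_\theta^*$ at $q_\theta^*$, where $0<q_H^*<q_L^*<\bar q$. Define
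\[
G:=\pi_L^*-\pi_H^*,\quad D:=\Delta C(q_H^*),\quad \bar y:=\Delta C(\bar q),\quad
\ha:=\frac{\pi_H^*}{\pi_L^*},\quad \hat\delta:=\frac{\bar y}{\bar y+D}.
\]
EMW assume $\alpha<\ha$ and $\Delta C''\le0$. We assume neither. Since $\pi_L^*>\pi_L(q_H^*)=\pi_H^*+D$, we have
\begin{equation}\label{e:basic}
G>D,\qquad\text{and by definition}\qquad \ha G=(1-\ha)\pi_H^*.
\end{equation}

Two families of contracts recur. The \emph{$H$-contract} with quantity $q$ is $(q,C_H(q))$. The \emph{$L$-contract} with rent $y\in[0,\bar y]$ has quantity $q(y):=\max\{q_L^*,\Delta C^{-1}(y)\}$ and payment $C_L(q(y))+y$. It is the most profitable way to give a low type $y$ without offering a high type a positive payoff. The shortfalls of these contracts from $\pi_H^*$ and $\pi_L^*$ are
\[
h(q):=\pi_H^*-\pi_H(q),\qquad \ell(y):=y+\pi_L^*-\pi_L(q(y)).
\]
The function $\ell(y)-y$ is nondecreasing and is zero on $[0,\Delta C(q_L^*)]$, an interval that contains $D$.

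\subsection{The Contracting Game}

We use the individualized menus of EMW's Appendix B. In each period the principal offers each remaining agent a list of contracts, whose length is bounded by a fixed number no smaller than two. A contract may be listed twice, so that an agent can make a report without changing his current terms. An empty list is a dismissal. The agent selects an item or leaves forever, in which case both sides get zero from the relationship.

An agent's personal history consists of his name, menus, and choices. After each round of offers, everyone observes the population distribution of personal histories. No single agent affects it. An agent's \emph{record} consists of his personal history and these public observations.

The principal observes all records. Players may randomize, and the principal may do so independently across agents. We adopt the usual conventions for a continuum: the law of large numbers holds, and offers that differ on a null set of agents are identified.

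\emph{Equilibrium} means perfect Bayesian equilibrium. The belief $\mu$ that an agent is low depends on his record, follows Bayes' rule where possible, and is not moved by the principal's offers. Let $V_\delta(\alpha)$ be the supremum of her equilibrium profits. An equilibrium is \emph{non-revealing} if both types behave identically on its path. Its profit is then at most $\pi_H^*$.

\emph{Pooling} means offering the $H$-contract $q_H^*$ forever. \emph{Exclusion} means offering the $L$-contract with zero rent forever. With a small bonus added, the first is accepted by everyone and the second at least by the low type. So the principal can secure
\[
w(\mu):=\max\{\pi_H^*,\ \mu\pi_L^*\}
\]
from an agent about whom her belief is $\mu$. Let $\Pi_t$ be her expected continuation profit at the start of period $t$, and let $W_t$ be the expected integral of $w(\mu)$ over the agents then present. Every equilibrium satisfies
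\begin{equation}\label{e:secure}
\Pi_t\ge W_t\quad\text{for all }t.
\end{equation}

\subsection{Queue Mechanisms and the Principal's Program}

A \emph{reward stream} is a random sequence $(y_s)_{s\ge0}$ of $L$-contracts. Its rent is $\E(1-\delta)\sum_s\delta^sy_s$, and its cost at age $s$ is $(1-\delta)\ell(y_s)$.

A \emph{retention stream} is a random sequence $(q_s)_{s<\tau}$ of $H$-contracts with a random exit age $\tau\in\{0,1,\dots,\infty\}$. Its rent is what a low type would earn from it, $\E(1-\delta)\sum_{s<\tau}\delta^s\Delta C(q_s)$. Its cost is $(1-\delta)h(q_s)$ at age $s<\tau$, and $\pi_H^*$ at age $\tau$ if $\tau<\infty$.

\begin{definition}
A \textbf{test} consists of a reward stream and a retention stream such that neither is random at age $0$, and the rent of the first is at least that of the second.
\end{definition}

A test is administered by offering the menu of its age-$0$ contracts. A low type is willing to take the reward stream, and a high type the retention stream. Neither gains by leaving early.

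In a \textbf{queue mechanism}, agents are sorted before date $0$. A mass
\[
m:=\min\{\alpha/\ha,\ (1-\alpha)/(1-\ha)\}
\]
forms a queue in which the share of low types is $\ha$. The others are \emph{outsiders}. If $\alpha<\ha$, they are all high and receive a retention stream. If $\alpha>\ha$, they are all low and receive a reward stream.

Each member of the queue draws a \emph{ticket} from a common lottery. A ticket specifies a call date $T\le\infty$, $H$-contracts for the dates before $T$, and a test at $T$. The queue's rent is a low type's expected payoff from a ticket. Sorting is incentive compatible if
\begin{equation}\label{e:S}
\text{outsiders' rent}\le\text{queue's rent},\quad\text{with equality if }\alpha>\ha. \tag{S}
\end{equation}
The condition is void if $\alpha=\ha$.

Calling an agent raises the expected value of $w$ by $\ha G$. We refer to this as a \emph{gain}. Let
\[
B(t):=m\ha G\,\E\big[\delta^T\mathbf 1\{T\ge t\}\big]
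\]
be the date-$0$ value of gains from date $t$ on. Let $Z(t)$ be the date-$0$ value of all costs from date $t$ on, summed over the population. These are the costs of the streams and a cost $(1-\delta)h(q)$ for each period an agent spends in the queue producing $q$. Claim \ref{c:acc} shows that $\delta^t(\Pi_t-W_t)=B(t)-Z(t)$, so \eqref{e:secure} becomes
\begin{equation}\label{e:NR}
B(t)\ge Z(t)\quad\text{for all }t. \tag{NR}
\end{equation}
A mechanism is \emph{feasible} if it satisfies \eqref{e:S} and \eqref{e:NR}. Its \emph{value} is $B(0)-Z(0)$. Let $\Gamma_\delta(\alpha)$ be the supremum of feasible values. Pooling (if $\alpha\le\ha$) or exclusion (if $\alpha>\ha$) shows that $\Gamma_\delta(\alpha)\ge0$.

\begin{theorem}\label{t:rp}
For all $\alpha$ and $\delta$, no equilibrium yields more than $w(\alpha)+\Gamma_\delta(\alpha)$. If $\delta>\hat\delta$, an equilibrium exists and
\[
V_\delta(\alpha)\ \ge\ (1-\delta)\pi_H^*+\delta\,[w(\alpha)+\Gamma_\delta(\alpha)].
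\]
\end{theorem}

Thus, for $\delta>\hat\delta$ and up to one period spent on sorting, the principal needs only the beliefs $0$, $\ha$, and $1$, and each agent reports at most twice.

\section{When Does the Principal Elicit Information?}

\subsection{An Informal Calculation}

Consider a cohort in which the share of low types is $\ha$. Excluding its high types leaves the principal exactly as well off as pooling. Suppose instead that she asks the high types to identify themselves, and keeps a small random fraction $p$ of them. By \eqref{e:basic}, those she keeps are worth
\[
(1-\ha)\,p\,\pi_H^*=\ha\,p\,G.
\]
A low type could now earn $pD$ by lying, so the low types must receive $\ha\,p\,D$ in total. Since $G>D$, the principal comes out ahead.

She must also be willing to pay the rents and carry out the dismissals. If cohorts are called at a steady rate, each period's gain has to cover the current costs of all earlier cohorts. The relevant cost of a test is therefore its \emph{undiscounted} cost. A small rent can be paid quickly, so for small $p$ the undiscounted and discounted costs nearly coincide. Sequential revelation mechanisms lack this option, because they must eventually promise a rent close to $D$.

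\subsection{The Exact Condition}

For a test, let $k_L$ and $k_H$ be the expected undiscounted total costs of its reward and retention streams. Define
\[
M_\delta:=\inf_{\text{tests}}\ \Big\{\frac{k_L}{G}+\frac{k_H}{\pi_H^*}\Big\}.
\]
Exclusion is a test with $k_L=0$ and $k_H=\pi_H^*$, so $M_\delta\le1$.

\begin{theorem}\label{t:main}
Let $\alpha\in(0,1)$ and $\delta\in(0,1)$.
\begin{enumerate}
\item If $\alpha\le\ha$ and $M_\delta=1$, then pooling is an equilibrium outcome and every equilibrium yields $\pi_H^*$.
\item Otherwise, no non-revealing equilibrium is optimal. Either there is none, or there is an equilibrium with profit above $\pi_H^*$ in which almost every agent reveals his type in finite time.
\item For all primitives,
\[
M_\delta\le\frac DG\Big(1+\ln\frac GD\Big)+2(1-\delta).
\]
The first term is less than one, so part 2 applies at every prior once $\delta$ is close enough to one.
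\end{enumerate}
\end{theorem}

If $\alpha\le\ha$ and $\delta>\hat\delta$, pooling is always an equilibrium outcome (Appendix B). In that range part 2 delivers the fully revealing equilibrium.

Checking the condition is a problem in four real variables. Put
\[
\Lambda(\lambda):=\max_q\{\pi_H(q)+\lambda\Delta C(q)\},\quad
f(\lambda):=[\Lambda(\lambda)-\pi_L^*]^+,\quad
\phi(\lambda):=\pi_H^*-\Lambda(-\lambda).
\]
Let $K_\delta(u)$ be the least total cost of a reward stream with rent at least $u$. Let $J_\delta(u)$ be the least total cost of a retention stream with rent at most $u$. By Claim \ref{c:dual},
\begin{equation}\label{e:KJ}
\begin{aligned}
K_\delta(u)&=\sup_{\lambda\ge0}\Big\{\lambda u-(1-\delta)\sum_{s\ge0}f(\lambda\delta^s)\Big\},\\
J_\delta(u)&=\sup_{\lambda\ge0}\Big\{\min\Big[\pi_H^*,\ (1-\delta)\sum_{s\ge0}\phi(\lambda\delta^s)\Big]-\lambda u\Big\}.
\end{aligned}
\end{equation}
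Separating age $0$ from the rest, $M_\delta<1$ if and only if some $q\in[0,\bar q]$ and $y,u,u'\in[0,\bar y]$ satisfy $(1-\delta)y+\delta u\ge(1-\delta)\Delta C(q)+\delta u'$ and
\[
\frac{(1-\delta)\ell(y)+K_\delta(u)}{G}+\frac{(1-\delta)h(q)+J_\delta(u')}{\pi_H^*}<1.
\]

\subsection{Implications}

\paragraph{Scarcity of efficient agents is no obstacle.} The number $M_\delta$ does not depend on the prior. When low types are rare, the principal first concentrates them in the queue. She keeps them from joining the outsiders by slightly reducing the outsiders' output, at a second-order cost.

\paragraph{Similar types can be screened.} EMW conclude that revelation requires enough skill heterogeneity. With unrestricted menus, any difference suffices for patient players. Take their non-revealing example, $v(q)=2\sqrt q$, $C_H(q)=3q$, and $C_L(q)=2.5q$. Here $D/G=5/6$, so part 3 gives $M_\delta<1$ for every $\delta\ge0.993$.

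\section{How Much Does a Patient Principal Earn?}

Above $\ha$, exclusion already reveals types. The substantive question there is whether the principal can do better than exclusion. Below $\ha$, one would like to know whether her advantage over pooling survives in the limit.

Define queue mechanisms in continuous time, with discount rate one, as follows. Streams are measurable random paths, and $(1-\delta)\sum_s\delta^s$ becomes $\int e^{-s}ds$. The costs $h$ and $\ell$ accrue as flows, while gains and exit costs remain lump sums. Call dates and exit ages lie in $[0,\infty]$, and a test may be random at age $0$. Let $\Gamma(\alpha)$ be the supremum of $B(0)-Z(0)$ subject to \eqref{e:S} and \eqref{e:NR}.

Let $c^*$ solve $\Phi(c^*)=\pi_H^*$, where $\Phi(c):=\int_0^c\phi(\lambda)\,d\lambda/\lambda$. Let $\bar\alpha\le1$ be the prior beyond which a principal with full commitment excludes the high type. It is given by $\bar\alpha/(1-\bar\alpha)=\sup_{q>0}\pi_H(q)/\Delta C(q)$.

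\begin{theorem}\label{t:limit}
\mbox{}
\begin{enumerate}
\item As $\delta\to1$, $V_\delta(\alpha)$ converges to $V(\alpha):=w(\alpha)+\Gamma(\alpha)$, uniformly in $\alpha$.
\item There is a cutoff $\alpha^*$ such that $V(\alpha)>w(\alpha)$ if $\alpha<\alpha^*$, and $V(\alpha)=\alpha\pi_L^*$ if $\alpha\ge\alpha^*$.
\item The cutoff satisfies $\pi_H^*/D\le\alpha^*/(1-\alpha^*)\le c^*$. In particular, $\ha<\alpha^*<\bar\alpha$.
\end{enumerate}
\end{theorem}

For example, let $v(q)=2\sqrt q$, $C_H(q)=3q$, and $C_L(q)=2q$. Then $\ha=2/3$ and $c^*=3(e-1)$, so $0.75\le\alpha^*<0.838$. A committed principal would never exclude in this example.

The difficulty in the proof is that \eqref{e:NR} may bind forever, so a small change in timing can destroy feasibility. We delay all agents by short exponential times. This turns errors in timing into errors proportional to $B(t)$. We then cover those errors by giving a few agents the dismissal lottery of Section 3.1.

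\section{Discussion}

\subsection{The Role of Sequential Revelation}

In this subsection we impose EMW's assumptions: $\alpha<\ha$ and $\Delta C$ is concave. A sequential revelation mechanism specifies pooling contracts $(q_t^P,x_t^P)$, the mass $r_t$ of low types who reveal at each date $t$, and a nonrandom sequence of separating contracts for each such cohort. It is \emph{revealing} if some $r_t>0$. It is \emph{implementable} if three conditions hold:
\begin{itemize}
\item A high type never gains by leaving, or by claiming to be low and possibly leaving later.
\item If $r_t>0$, a low type weakly prefers revealing at $t$ to revealing later or never, and is indifferent if other low types wait. He never gains by leaving afterwards.
\item $\Pi_t\ge\pi_H^*+G\sum_{s<t}r_s$ for all $t$.
\end{itemize}
EMW's Theorem 3 compares $G$ with
\[
K^{c}:=\min_{q\in[q_L^*,\bar q]}\ \ln\Big(\frac{\Delta C(q)}{\Delta C(q)-D}\Big)\,[\pi_L^*-\pi_H(q)].
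\]
It asserts that, for $\delta$ near one, optimal mechanisms in this class are revealing if $G>K^c$ and non-revealing if $G<K^c$. The number $K^c$ is the cost of delivering the rent $D$ at a constant quantity. Declining quantities are cheaper, and the correct threshold is
\[
K:=\max_{\lambda\ge1}\Big\{\lambda D-\int_1^\lambda f(z)\,\frac{dz}z\Big\}.
\]

\begin{theorem}\label{t:srm}
If $G\ge K$, every optimal sequential revelation mechanism is revealing, for every $\delta$. If $G<K$, no revealing one is implementable for $\delta$ near one.

At a given $\delta$, the first conclusion holds if $G>K_\delta(D)$. The second holds if $G<K_\delta(D)$ and $\delta>\hat\delta$.
\end{theorem}

\begin{proposition}\label{p:ex}
Let $v(q)=2\sqrt q$, $C_H(q)=3q$, $C_L(q)=20q/9$, and $\bar q=1$. Then $K<G<K^c$. Hence part 1 of EMW's Theorem 3 is false as stated.
\end{proposition}

Their proof replaces the reward quantities by a constant with the same \emph{discounted} rent, and then applies Jensen's inequality to an \emph{undiscounted} sum. The two sets of weights differ. Their sufficiency result is unaffected.

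\subsection{The Role of Discounting}

We have $M_\delta<1$ for small $\delta$ as well as large. If $(1-\delta)\Delta C(q_L^*)\ge D$, the rent $D$ can be paid in one period, which gives $k_L=D$ and $k_H=0$.

In between, pooling can be optimal. Fix $\delta>1/2$ and take $\bar q=1$, $C_L(q)=q$, $C_H(q)=2q$, and $v(q)=3q-2.5q^n/n$. Up to errors of order $1/n$, we have $G=\pi_H^*=1$, $h(q)=1-q$, and $\ell(y)=y$. The discounted cost of a reward stream is then its rent, and that of a retention stream is one minus its rent. So the discounted costs of a test add up to at least one.

If exit occurs at age $0$, then $k_H=\pi_H^*$. Otherwise at most $2(1-\delta)$ of the cost falls at age $0$, and
\[
k_L+k_H\ge\frac{1-2(1-\delta)^2}{\delta}-O(1/n).
\]
The fraction exceeds one, so $M_\delta=1$ for large $n$. Patience thus has a nonmonotone effect on revelation.

\section{Concluding Remarks}

With many agents and unrestricted menus, the ratchet effect never confines a sufficiently patient principal to pooling. She also improves on exclusion over a range of priors above $\ha$. Our constructions rely on her ability to treat identical agents differently by lottery, with the aggregate outcome publicly observed.

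Some questions remain. We characterize $V$ and $\alpha^*$ through a program and explicit bounds, and have no closed form for either. We do not show that the supremum $V_\delta$ is attained. For $\delta\le\hat\delta$ we do not prove that an equilibrium exists at every prior; Theorem \ref{t:main} does not require it.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abreu, D. (1988). On the theory of infinitely repeated games with discounting. \emph{Econometrica} 56, 383--396.
\item Aumann, R., and M. Maschler (1995). \emph{Repeated Games with Incomplete Information}. MIT Press.
\item Bester, H., and R. Strausz (2001). Contracting with imperfect commitment and the revelation principle: The single agent case. \emph{Econometrica} 69, 1077--1098.
\item Doval, L., and V. Skreta (2022). Mechanism design with limited commitment. \emph{Econometrica} 90, 1463--1500.
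\item Ekmekci, M., L. Maestri, and D. Wei (2025). Turning the ratchet: Dynamic screening with multiple agents. arXiv:2405.04468, version of March 2025.
\item Freixas, X., R. Guesnerie, and J. Tirole (1985). Planning under incomplete information and the ratchet effect. \emph{Review of Economic Studies} 52, 173--191.
\item Gerardi, D., and L. Maestri (2020). Dynamic contracting with limited commitment and the ratchet effect. \emph{Theoretical Economics} 15, 583--623.
\item Golosov, M., and L. Iovino (2021). Social insurance, information revelation, and lack of commitment. \emph{Journal of Political Economy} 129, 2629--2665.
\item Laffont, J.-J., and J. Tirole (1988). The dynamics of incentive contracts. \emph{Econometrica} 56, 1153--1175.
\item Levin, J. (2002). Multilateral contracting and the employment relationship. \emph{Quarterly Journal of Economics} 117, 1075--1103.
\end{list}

\appendix
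\section{Proofs}

\subsection{Preliminaries}

Consider any plan in which each agent present is either identified as low, or works under $H$-contracts and is identified as high or has a belief $\mu\le\ha$. Book a gain $\mu G$ when an agent with belief $\mu\le\ha$ is tested, and treat him as identified in that period. Book the following costs:
\begin{itemize}
\item $(1-\delta)h(q)$ for each $H$-contract taken by an agent not identified as low;
\item $(1-\delta)[\pi_L^*-\pi_L(q)+y]$ when an identified low type produces $q$ and earns $y\ge0$;
\item $\pi_\theta^*$ when an identified type $\theta$ leaves.
\end{itemize}
Define $B$ and $Z$ from these entries. For queue mechanisms this agrees with Section 2.3.

\begin{claim}\label{c:acc}
We have $\delta^t(\Pi_t-W_t)=B(t)-Z(t)$. Under \eqref{e:NR}, undiscounted gains from $t$ on exceed undiscounted costs from $t$ on by at least $\delta^{-t}[B(t)-Z(t)]$. The latter statement also holds in continuous time, with $e^t$ in place of $\delta^{-t}$.
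\end{claim}

\begin{proof}
Let $F_s$ be the flow profit at date $s$. Telescoping gives
\[
\delta^t(\Pi_t-W_t)=\sum_{s\ge t}\delta^s[(1-\delta)F_s+\delta W_{s+1}-W_s].
\]
An agent who is not tested contributes minus his cost to the bracket. A tested agent contributes, in addition, $\mu\pi_L^*+(1-\mu)\pi_H^*-\pi_H^*=\mu G$. This proves the identity.

By Tonelli's theorem, undiscounted gains from $t$ on equal $\delta^{-t}B(t)+(1-\delta)\sum_{s>t}\delta^{-s}B(s)$. In continuous time they equal $e^tB(t)+\int_t^\infty e^sB(s)\,ds$. They are finite, and costs obey the same formulas with $Z$. Subtracting gives the result.
\end{proof}

\begin{claim}\label{c:stag}
Let $c_s\ge0$ and $c:=\sum_{s\ge0}c_s<g$. There is a probability distribution $(r_t)_{t\ge0}$ such that $gr_t-\sum_{s\le t}c_sr_{t-s}$ equals $g-c$ at $t=0$ and zero at every $t>0$.
\end{claim}

\begin{proof}
Take the coefficients of the power series $(g-c)/(g-\sum_sc_sz^s)$. Expanding it as a geometric series shows that they are nonnegative and sum to one.
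\end{proof}

\begin{claim}\label{c:dual}
The functions $K_\delta$ and $J_\delta$ are lower semicontinuous and satisfy \eqref{e:KJ}.
\end{claim}

\begin{proof}
The laws of streams of either kind form a compact convex set. On it, rent is affine and continuous, and total cost is affine and lower semicontinuous. So both functions are convex and lower semicontinuous, and they equal their biconjugates. Both are monotone, so multipliers $\lambda\ge0$ suffice.

For $\lambda\ge0$ we have $\max_y\{\lambda y-\ell(y)\}=f(\lambda)$ and $\min_q\{h(q)+\lambda\Delta C(q)\}=\phi(\lambda)$. Optimizing age by age gives the two sums in \eqref{e:KJ}. Finally, a retention path that exits costs at least $\pi_H^*$, and immediate exit attains this cost with zero rent.
\end{proof}

For a test, define
\[
N(\mu):=\mu(G-k_L)-(1-\mu)k_H.
\]
By \eqref{e:basic}, $N(\ha)=\ha G\,(1-k_L/G-k_H/\pi_H^*)$. A \emph{spot test} has reward stream $(y,0,0,\dots)$ and retention stream $(q,q_H^*,q_H^*,\dots)$, so it requires
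\[
(1-\delta)y\ge(1-\delta)\Delta C(q)+\delta D.
\]
Let $\mu_\delta$ be the largest $\mu\in[0,\ha]$ at which $N(\mu)\le0$ for all spot tests. Since $N$ is affine and $N(0)\le0$, this inequality holds throughout $[0,\mu_\delta]$. If $\delta>\hat\delta$, there are no spot tests and $\mu_\delta=\ha$. The next claim is proved in Appendix B.

\begin{claim}\label{c:impl}
Suppose the agents best respond to a plan of offers with no aggregate randomness, and \eqref{e:secure} holds. Suppose also that either $\delta>\hat\delta$, or all beliefs on the path lie in $[0,\mu_\delta]\cup\{1\}$. Then the plan is an equilibrium outcome.
\end{claim}

\subsection{Proof of Theorem \ref{t:rp}}

\paragraph{Lower bound.} Let $\delta>\hat\delta$. By Claim \ref{c:impl}, pooling or exclusion is an equilibrium outcome with profit $w(\alpha)$.

Now take a feasible queue mechanism with value $s$. At date $0$, offer two copies of the $H$-contract $q_H^*$, one leading to the queue and one to the outsiders' stream. Run the mechanism from date $1$. High types earn zero on their prescribed path and no more elsewhere. Low types are willing to sort by \eqref{e:S}, and to take the reward stream of every test. We have $W_1=w(\alpha)$, so the profit is $(1-\delta)\pi_H^*+\delta[w(\alpha)+s]$. If this is at least $w(\alpha)$, Claim \ref{c:impl} applies. If not, the first equilibrium does better.

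\paragraph{Upper bound.} Fix an equilibrium. We construct a queue mechanism that simulates the record of a randomly drawn agent.

Let $\omega$ denote a record just after a menu is offered. Given $\omega$ and the agent's choice, the law of his next record does not depend on his type. Let $U_\theta(\omega)\ge0$ be the continuation values and put $u:=U_L-U_H$. Since a low type can imitate a high type, $0\le u\le U_L$.

For an option $i$ at $\omega$, let $q_i$ be its quantity and let $\bar u_i$ be the expectation of $u$ at the next record. Leaving is an option with $q_i=\bar u_i=0$. Put $u_i:=(1-\delta)\Delta C(q_i)+\delta\bar u_i$. This is the difference between the two types' payoffs from $i$. Therefore
\begin{equation}\label{e:ic}
u(\omega)\le u_i\ \text{ if $i$ is optimal for }L,\qquad
u(\omega)\ge u_i\ \text{ if $i$ is optimal for }H.
\end{equation}

\emph{Step 1: the simulation.} Let $\mu$ be the belief at $\omega$. Let $a_i$ (respectively $b_i$) be the probability, given $\omega$, that the agent is low (respectively high) and chooses $i$. Define
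\[
z:=\min\Big\{\frac\mu\ha,\frac{1-\mu}{1-\ha}\Big\},\qquad
z_i:=\min\Big\{\frac{a_i}\ha,\frac{b_i}{1-\ha}\Big\},
\]
except that $z_i:=0$ for leaving. Then $\sum_iz_i\le z$. Put $a_i':=a_i-\ha z_i\ge0$ and $b_i':=b_i-(1-\ha)z_i\ge0$.

Give each agent a fictitious initial record drawn from the equilibrium law. A queue member at $\omega$ moves along $i$ and stays in the queue with probability $z_i/z$. With the remaining probability he is called. An identified low type, including one just called, moves along $i$ with probability proportional to $a_i'$. An identified high type uses $b_i'$. The next record is then drawn from the equilibrium transition law.

At the start of each date, the queue, the identified low types, and the identified high types have densities
\begin{equation}\label{e:dens}
z,\qquad \mu-\ha z,\qquad 1-\mu-(1-\ha)z
\end{equation}
with respect to the equilibrium law of records. This holds at date $0$. If it holds at $\omega$, the densities after the calls are $\sum z_i$, $\sum a_i'$, and $\sum b_i'$. So the masses moving along $i$ are $z_i$, $a_i'$, and $b_i'$. For a contract $i$, dividing by $a_i+b_i$ gives \eqref{e:dens} at the posterior $a_i/(a_i+b_i)$.

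The simulation thus reproduces the joint law of type, record, and choice at each date. It also reproduces $W_t$, because weighting \eqref{e:dens} by $\pi_H^*$, $\pi_L^*$, and $\pi_H^*$ gives $w(\mu)$.

\emph{Step 2: payments.} Give queue members and identified high types the $H$-contract $q_i$, and let an identified high type exit when his move is to leave. Iterating \eqref{e:ic} shows that a retention stream starting at $\omega$ has rent at most $u(\omega)$, whatever its first move.

An identified low type carries a number $\rho$, initially one. When he moves along $i$ from $\omega$, replace it by $\rho':=\rho\,u(\omega)/u_i$, with $0/0:=0$. By \eqref{e:ic}, $\rho'\le\rho$. He produces $q_i$ and receives the rent $y:=\rho'\Delta C(q_i)$. Since
\[
\rho\,u(\omega)=(1-\delta)y+\delta\rho'\bar u_i
\]
and $u$ is bounded, his remaining rent is always $\rho\,u(\omega)$. In particular, a reward stream starting at $\omega$ has rent exactly $u(\omega)$, whatever its first move.

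At a call, draw the first moves of both streams before the agent chooses. The two streams then satisfy the requirements of a test. The queue's moves are optimal for both types, so a low type in the queue at $\omega$ expects exactly $u(\omega)$. Taking expectations over the initial record gives \eqref{e:S}.

\emph{Step 3: profits.} The simulated plan has the same expected surplus and the same $W_t$ as the equilibrium at every date. Its continuation utilities are no higher, since high types get zero and low types at most $u\le U_L$. Hence $\Pi_t-W_t$ is at least its equilibrium value, which is nonnegative.

Finally, replace each contract of an identified low type by the $L$-contract with the same rent. If his move is to leave, keep him at zero rent instead. No cost in Claim \ref{c:acc} rises. The result is a feasible queue mechanism whose value is at least the equilibrium profit minus $w(\alpha)$. \qed

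\subsection{Proof of Theorem \ref{t:main}}

\begin{claim}\label{c:build}
Suppose $\alpha\le\mu\le\mu_\delta$ and some test has $N(\mu)>0$. Then there is an equilibrium with profit above $\pi_H^*$ in which almost every agent reveals in finite time. For fixed $\alpha$, if $N(\mu)$ stays bounded away from zero as $\delta\to1$, so does the excess profit.
\end{claim}

\begin{proof}
Take $T$ with $\delta^T\le1/2$, and define $q'<q_H^*$ by
\[
(1-\delta^T)[D-\Delta C(q')]=\delta^TD.
\]
Then $q'$ depends only on $\delta^T$. Since $\Delta C'>0$ and $h'(q_H^*)=0$, we have $h(q')=o(\delta^T)$.

At date $0$, offer the $H$-contracts $q_H^*$ and $q'$. The first is taken by all low types and by enough high types to make the posterior $\mu$. The other high types produce $q'$ before date $T$ and $q_H^*$ from then on. A low type who joined them would earn $(1-\delta^T)D$.

The first group, of mass $\alpha/\mu$, produces $q_H^*$ until called. Nobody is called before $T$, so a low type in this group earns at least $(1-\delta^T)D$. Apply Claim \ref{c:stag} with $g=\mu G$ and with $c_s$ the expected cost of the test at age $s$ under belief $\mu$. Test a random fraction $r_t$ of the group at date $T+t$. Gains net of costs are then $(\alpha/\mu)N(\mu)$ at date $T$ and zero afterwards.

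Sorting does not change $W$, because $w$ is constant on $[0,\ha]$. By Claim \ref{c:acc}, $\Pi_t=W_t$ for $t>T$, and for $t\le T$,
\[
\delta^t(\Pi_t-W_t)\ge\delta^T\alpha N(\mu)-h(q').
\]
This is positive when $\delta^T$ is small, and Claim \ref{c:impl} applies. For the last assertion, let $\delta^T$ converge to a sufficiently small positive number.
\end{proof}

\paragraph{Part 1.} If $M_\delta=1$, every test has $N(\ha)\le0$. Hence $\mu_\delta=\ha$, and pooling is an equilibrium outcome by Claim \ref{c:impl}. In any queue mechanism, undiscounted gains are at most undiscounted costs, so $\Gamma_\delta(\alpha)=0$ by Claim \ref{c:acc}. Theorem \ref{t:rp} and \eqref{e:secure} then fix the profit at $\pi_H^*$.

\paragraph{Part 2.} Suppose a non-revealing equilibrium exists. By \eqref{e:secure}, its profit is $\pi_H^*$ and $\alpha\le\ha$. So we are in the case $M_\delta<1$.

First let $\alpha\le\mu_\delta$. By Claim \ref{c:build}, it suffices to find a test with $N(\mu_\delta)>0$. If $\mu_\delta=\ha$, one exists because $M_\delta<1$. Otherwise, by compactness, some spot test has $N(\mu_\delta)=0$. Lower its age-$1$ retention quantity to $q_H^*-\eps$, and lower $y$ by $\delta[D-\Delta C(q_H^*-\eps)]$. The result is still a test. Its $k_L$ falls by at least a positive multiple of $\eps$, while $k_H$ rises by $o(\eps)$. Hence $N(\mu_\delta)>0$ for small $\eps$.

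Now let $\alpha>\mu_\delta$. Then some spot test has $N(\alpha)>0$. Administer it to everyone at date $0$, and continue with the equilibria of Appendix B at beliefs $0$ and $1$. The profit is $\pi_H^*+N(\alpha)$. After any other date-$0$ offers, follow the given non-revealing equilibrium, which yields at most $\pi_H^*$. This is the required equilibrium.

\paragraph{Part 3.} Let $n$ be the least integer with $\delta^n\le D/G$. Let the reward stream pay $y=D$ for $n$ periods and zero afterwards. Let the retention stream set $q_0=0$, exit at age $1$ with probability $D/G$, and otherwise set $q_H^*$ forever. The rents satisfy $(1-\delta^n)D\ge\delta(1-D/G)D$, so this is a test. Using $1-\delta\le-\ln\delta$,
\[
k_L=(1-\delta)nD\le D\,[\ln(G/D)+1-\delta],\qquad k_H=(1-\delta+D/G)\,\pi_H^*.
\]
This gives the bound. Its first term is below one because $1+\ln z<z$ for $z>1$. \qed

\subsection{Proof of Theorem \ref{t:limit}}

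In this subsection a period has length $-\ln\delta$, and $B$ and $Z$ are functions of real time, constant on $(-\infty,0]$. Constants in $O(\cdot)$ do not depend on $\alpha$, $\delta$, or the mechanism. Rents, $B$, and $Z$ are all $O(1)$. The \emph{imbalance} of a mechanism is the amount by which \eqref{e:S} fails.

The continuous-time \emph{lottery test} with parameter $p<1$ is defined as follows. The high type exits at once with probability $1-p$, and otherwise produces $q_H^*$ forever. The low type earns $y=D$ for a time $-\ln(1-p)$, and zero afterwards. Both rents are $pD$. By \eqref{e:basic}, the exit cost is a fraction $1-p$ of the gain from the call. The discounted cost of the reward is a fraction $pD/G$ of that gain.

\begin{claim}\label{c:prefix}
Suppose a mechanism satisfies \eqref{e:NR} and has value $s$ and imbalance $\zeta$. In continuous time, $\Gamma(\alpha)\ge s-O(\zeta)$. In discrete time, $\Gamma_\delta(\alpha)\ge s-O(\zeta-\ln\delta)$.
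\end{claim}

\begin{proof}
Insert an initial phase of length $a=\zeta/D$, rounded up to whole periods in discrete time. Nobody is called or exits during it. Of the queue and the outsiders, give the group whose rent is too high a zero flow rent. Give the other a constant flow rent in $[0,D]$ that restores \eqref{e:S}. This is possible because $(1-e^{-a})D\ge e^{-a}\zeta$.

After the phase, \eqref{e:NR} holds. During it, $B-Z\ge e^{-a}s-O(a)$. If this bound is nonnegative, the new mechanism is feasible. If not, the conclusion follows from $\Gamma,\Gamma_\delta\ge0$.
\end{proof}

Call a continuous-time mechanism \emph{$\eps$-feasible} if it satisfies \eqref{e:S} and $Z(t+\eps)\le e^\eps B(t)$ for all real $t$.

\begin{claim}\label{c:repair}
There is $b>0$ such that the following holds for all small $\eps>0$, with $\eta:=\eps^{1/4}$. Any $\eps$-feasible mechanism with value $s$ can be modified so that its value is at least $s-O(\eta)$, its imbalance is $O(\eta)$, and its gains $B'$ and costs $Z'$ satisfy
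\begin{equation}\label{e:robust}
Z'(t-\eps)\le(1-b\eta^2)B'(t)\quad\text{for all }t.
\end{equation}
In particular, $\Gamma(\alpha)\ge s-O(\eta)$.
\end{claim}

\begin{proof}
Delay every ticket and every outsider's stream by an independent exponential time $\xi$ with mean $\eta\le1$. Use costless contracts ($q_H^*$ or $y=0$) during the delay. Gains and costs become
\[
B'(t)=\E[e^{-\xi}B(t-\xi)],\qquad \tilde Z(t)=\E[e^{-\xi}Z(t-\xi)].
\]
Restricting the first expectation to $\xi\ge a$ and using memorylessness gives
\begin{equation}\label{e:shift}
B'(t-a)\le e^{2a/\eta}B'(t)\quad\text{for all }a\ge0.
\end{equation}
Hence $\tilde Z(t)\le e^\eps B'(t-\eps)\le e^{3\eta^3}B'(t)$.

Put $a:=\frac\eta4\ln(G/D)$ and $p:=1-e^{-a}$. With probability $\eta$, replace a ticket by one with the same call date, quantity $q_H^*$ while waiting, and the lottery test with parameter $p$. With probability $\eta$, replace an outsider's stream by a costless one. Gains are unchanged. A reward of the lottery test that is still being paid at $t$ stems from a call at $t-a$ or later. Therefore
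\begin{align*}
Z'(t)&\le(1-\eta)\tilde Z(t)+\eta\Big[(1-p)B'(t)+p\frac DG\,B'(t-a)\Big]\\
&\le\Big[e^{3\eta^3}-\eta p\big(1-\sqrt{D/G}\big)\Big]B'(t),
\end{align*}
where the second line uses \eqref{e:shift}. Since $p$ is at least a positive constant times $\eta$, the bracket is at most $1-2b\eta^2$ for some $b>0$ and all small $\eta$. One more use of \eqref{e:shift}, with shift $\eps=\eta^4$, gives \eqref{e:robust}.

Both modifications change rents and value by $O(\eta)$. The last assertion follows from Claim \ref{c:prefix}.
\end{proof}

\paragraph{Part 1.} Put $\eps:=-\ln\delta$ and $\eta:=\eps^{1/4}$. Read a feasible discrete mechanism as a continuous-time mechanism with step paths. Rents, gains, and value are unchanged, and each flow cost is spread over its own period. The result is $\eps$-feasible, so $\Gamma\ge\Gamma_\delta-O(\eta)$ by Claim \ref{c:repair}.

Conversely, take a feasible continuous-time mechanism and modify it by Claim \ref{c:repair}. Discretize it in three steps.
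\begin{enumerate}
\item[(i)] Round call dates and exit ages down to multiples of $\eps$.
\item[(ii)] In period $n$ of a stream or of a waiting path, use the contract from an age $s\in[n\eps,(n+1)\eps)$ drawn with density proportional to $e^{-s}$. This sampling preserves the discounted rent and the discounted cost of that interval.
\item[(iii)] Precede the streams of every test by one idle period, with $y=0$ and $q=0$ respectively.
\end{enumerate}
In each test, the reward rent is multiplied by $\delta$ and the retention rent by at most $\delta$. Age $0$ is nonrandom. So tests remain tests.

Write $B''$ and $Z''$ for the new gains and costs. At a grid point $t$, $B''(t)\ge B'(t)$. Each surviving cost moves by at most $\eps$ in time, and its discounted value grows by a factor of at most $e^\eps$. By \eqref{e:basic}, the idle period costs a fraction $1-\delta\le\eps$ of the gain from the call. Thus \eqref{e:robust} gives
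\[
Z''(t)\le e^\eps Z'(t-\eps)+\eps B''(t)\le\big[e^\eps(1-b\eta^2)+\eps\big]B''(t)\le B''(t)
\]
for small $\eps$. Discretization changes rents by $O(\eps)$ and lowers the value by at most $O(\eps)$. Claim \ref{c:prefix} yields $\Gamma_\delta\ge\Gamma-O(\eta)$. With Theorem \ref{t:rp}, we obtain $|V_\delta-V|=O((1-\delta)^{1/4})$.

\medskip
Parts 2 and 3 rest on two more claims. Write $c:=\alpha/(1-\alpha)$ and $\hat c:=\ha/(1-\ha)=\pi_H^*/G$.

\begin{claim}\label{c:low}
If $c<\pi_H^*/D$, then $\Gamma(\alpha)>0$.
\end{claim}

\begin{proof}
For $\alpha\le\ha$, combine Claim \ref{c:build} at $\mu=\ha$, part 3 of Theorem \ref{t:main}, and the convergence just proved.

Let $\alpha>\ha$. By hypothesis, $A:=(1-\alpha)\pi_H^*-\alpha D>0$. Fix $\beta\in(D/G,1)$. For an integer $n\ge2$ and numbers $\eps,\sigma>0$, define
\[
p_k:=\eps\,n^{\min\{k,n\}}\quad(k\ge0),\qquad
t_k:=2\sum_{j<k}p_j,\qquad r_k:=\sigma\beta^k/p_k\quad(k\ge1).
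\]
For each $k\ge1$, call a fraction $r_k$ of the queue at $t_k$, using the lottery test with parameter $p_k$. Call the rest at time $0$ with parameter $0$. Waiting agents produce $q_H^*$. Put
\[
\Sigma:=\sum_{k\ge1}\beta^ke^{-t_k},\qquad
R:=\sum_{k\ge1}\beta^k\frac{t_k}{p_k}\le\sum_{k\ge1}\beta^k\Big[\frac2{n-1}+2(k-n)^+\Big].
\]
The queue's rent is
\[
U=\sum_{k\ge1}r_k\big[(1-e^{-t_k})D+e^{-t_k}p_kD\big]\le\sigma D(R+\Sigma).
\]
Outsiders earn $y=D$ until they have received the rent $U$, so \eqref{e:S} holds.

Choose the parameters in the following order. Take $n$ so large that the bound on $R$ gives $DR<A\beta/2$. Take $\eps$ so small that $\Sigma\ge\beta/2$ and, for all $k$, $p_k\le1/2$ and $\beta e^{-2p_k}G\ge D$. Take $\sigma$ so small that $\sum r_k\le1$ and the outsiders are paid by $t_1$.

Net of exits, the calls at time $0$ contribute nothing, and cohort $k$ has discounted gain $m\ha G\sigma\beta^ke^{-t_k}$. Its rewards have discounted cost $m\ha D\sigma\beta^ke^{-t_k}$. They end by $t_{k+1}$, because $-\ln(1-p_k)\le2p_k$. By the choice of $\eps$, the net gain of cohort $k+1$ covers them. So \eqref{e:NR} holds for $t>t_1$.

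For $t\le t_1$, use $m\ha G=(1-\alpha)\pi_H^*$ and $m\ha+1-m=\alpha$ to get
\[
B(t)-Z(t)\ge m\ha(G-D)\sigma\Sigma-(1-m)U\ge\sigma(A\Sigma-DR)>0.\qedhere
\]
\end{proof}

The function $\phi(\lambda)=\min_q\{h(q)+\lambda\Delta C(q)\}$ is concave and nondecreasing, with $\phi(0)=0$ and $\phi'(0)=D$. Also $0<\phi(\lambda)<\lambda D$ for $\lambda>0$, since $h'(q_H^*)=0<\Delta C'(q_H^*)$. So $\phi(\lambda)/\lambda$ is nonincreasing and is not constant near zero. It follows that $\Phi$ is concave, strictly increasing, and unbounded, and that $\phi(\lambda)<\Phi(\lambda)<\lambda D$ for $\lambda>0$. Hence $c^*$ is well defined and exceeds $\pi_H^*/D>\hat c$. Moreover $\phi(c^*)<\pi_H^*$, which means that
\begin{equation}\label{e:cstar}
c^*<\sup_{q>0}\pi_H(q)/\Delta C(q).
\end{equation}

\begin{claim}\label{c:high}
If $c\ge c^*$, then $\Gamma(\alpha)=0$.
\end{claim}

\begin{proof}
By Claim \ref{c:acc}, it suffices to show that undiscounted costs are at least undiscounted gains. For each high type there are $\hat c$ low types in the queue and $\kappa:=c-\hat c$ outsiders. A call gains $\hat cG=\pi_H^*$ per high type.

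A reward stream costs at least its rent. By \eqref{e:S}, we may therefore charge each ticket $\kappa$ times its rent on account of the outsiders. Tickets that are never called bring no gain. Consider a ticket with $T<\infty$ whose retention stream has rent $U$. Its reward stream has rent at least $U$. With $\lambda:=\hat c+\kappa e^{-T}$, its total charge per high type is at least
\[
\int_0^T\big[h(q_t)+\kappa e^{-t}\Delta C(q_t)\big]dt+k_H+\lambda U.
\]
The integral is at least $\Phi(\kappa)-\Phi(\kappa e^{-T})$. By concavity, this is at least $\Phi(c)-\Phi(\lambda)\ge0$. Separating paths that exit from those that do not gives $k_H+\lambda U\ge\min\{\pi_H^*,\Phi(\lambda)\}$. So the charge is at least $\min\{\pi_H^*,\Phi(c)\}=\pi_H^*$.
\end{proof}

\paragraph{Parts 2 and 3.} Suppose $\alpha>\ha$ and $\Gamma(\alpha)>0$. Keep the tickets and the outsiders' stream of a feasible mechanism with positive value, and vary the prior within $(\ha,1)$. Per unit of queue, only the mass $(1-m)/m$ of outsiders changes. This mass is continuous and increasing in the prior, and outsiders generate only costs.

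At a lower prior, the mechanism therefore remains feasible with positive value. At a slightly higher prior, it is $\eps$-feasible with $\eps$ arbitrarily small and has nearly the same value. Then $\Gamma>0$ there by Claim \ref{c:repair}.

Together with Claims \ref{c:low} and \ref{c:high}, this shows that $\{\alpha:\Gamma(\alpha)>0\}=(0,\alpha^*)$, with the stated bounds. The inequalities $\ha<\alpha^*<\bar\alpha$ follow from $G>D$ and \eqref{e:cstar}. \qed

\subsection{Proofs of Theorem \ref{t:srm} and Proposition \ref{p:ex}}

In a sequential revelation mechanism, the belief about unrevealed agents is at most $\alpha<\ha$. Its constraint on $\Pi_t$ is therefore \eqref{e:secure}.

\paragraph{The case $K_\delta(D)<G$.} Concavity of $\Delta C$ makes $\ell$ convex. Taking expectations and scaling down, we obtain a nonrandom reward stream with rent exactly $D$ and total cost $k_L<G$. Use it for every cohort, and pool at the $H$-contract $q_H^*$. The agents' constraints hold, with low types indifferent about when to reveal.

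Let the cohort sizes be $\alpha$ times the distribution in Claim \ref{c:stag}, with $g=G$ and $c_s$ the costs of the stream. By Claim \ref{c:acc}, \eqref{e:secure} holds and the profit is $\pi_H^*+\alpha(G-k_L)>\pi_H^*$.

\paragraph{The case $K_\delta(D)>G$ and $\delta>\hat\delta$.} Suppose a revealing mechanism is implementable. Put $u_t:=(1-\delta)\sum_s\delta^s\Delta C(q^P_{t+s})$. Let $U^P_t\ge0$ be the high type's continuation payoff.

A cohort revealing at $t$ receives at least $U^P_t+u_t$, since it could pool forever. A high type who imitates it for $n$ periods and then leaves earns at most $U_t^P$. If the cohort's quantities are $(q_s)$, its continuation payoff at age $n$ is therefore at least
\[
\delta^{-n}\Big[u_t-(1-\delta)\sum_{s<n}\delta^s\Delta C(q_s)\Big]^+.
\]
Letting $n\to\infty$ also shows that $(1-\delta)\sum_s\delta^s\Delta C(q_s)\ge u_t$.

Following EMW, keep all quantities, make the pooling contracts $H$-contracts, and pay cohort $t$ the rent $\Delta C(q_s)$ until exactly $u_t$ has been delivered. No continuation payoff rises, so \eqref{e:secure} is preserved. Claim \ref{c:acc} gives, for every $T$,
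\[
G\sum_{t\ge T}r_t\ \ge\ \sum_{t\ge T}r_tK_\delta(u_t)+(1-\alpha)(1-\delta)\sum_{t\ge T}h(q_t^P).
\]
Hence $q_t^P\to q_H^*$ and $u_t\to D$. By lower semicontinuity, $K_\delta(u_t)>G$ for large $t$. The inequality then forces a last date $t$ with $r_t>0$.

By Claim \ref{c:acc}, no costs are incurred after that date. So later pooling quantities equal $q_H^*$, and the last cohort is paid in one period. This gives $\delta D\le u_t\le(1-\delta)\bar y$, contradicting $\delta>\hat\delta$.

\paragraph{Comparison with $K$.} For fixed $\lambda\ge1$, $(1-\delta)\sum_sf(\lambda\delta^s)$ converges to $\int_1^\lambda f(z)\,dz/z$. So \eqref{e:KJ} gives $\liminf_{\delta\to1}K_\delta(D)\ge K$, which settles the case $G<K$.

The function $f$ is convex, vanishes on $[0,1]$, and satisfies $f(z)/z\to\bar y>D$. So the objective defining $K$ is concave and has a maximizer $\lambda>1$, at which $f(\lambda)=\lambda D$. Let $y(s)$ be the right derivative of $f$ at $\lambda e^{-s}$. It maximizes $\lambda e^{-s}y-\ell(y)$, so
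\[
\int_0^\infty e^{-s}y(s)\,ds=\frac{f(\lambda)}\lambda=D,\qquad
\int_0^\infty\ell(y(s))\,ds=\lambda D-\int_0^\infty f(\lambda e^{-s})\,ds=K.
\]
Sample this path as in step (ii) above, with $\eps=-\ln\delta$. The rent remains $D$, and the total cost is
\[
\sum_n\int_{n\eps}^{(n+1)\eps}e^{-(s-n\eps)}\ell(y(s))\,ds<K.
\]
Thus $K_\delta(D)<K$ for every $\delta$, which settles the case $G\ge K$. \qed

\begin{proof}[Proof of Proposition \ref{p:ex}]
Here $\pi_H^*=1/3$, $\pi_L^*=9/20$, $D=7/81$, and $3G=0.35$. With $z:=7\lambda/27\le2/3$, we have $3\Lambda(\lambda)=1/(1-z)$. The condition $f(\lambda)=\lambda D$ becomes $z^2=0.35(1-z)$, so $z=0.44194\ldots$ and
\[
3K=z+0.35\ln\frac{27z}7+\ln\frac{27(1-z)}{20}=0.3454\ldots<3G.
\]
For $K^c$, put $\xi:=3\sqrt q\in[1.35,3]$ and $s:=1/(2\xi^2-1)$. We must show that
\[
(\xi^2-2\xi+1.35)\ln\frac{1+s}{1-s}>0.35.
\]
Comparing power series gives $\ln\frac{1+s}{1-s}\ge2s/(1-s^2/3)$. It therefore suffices that
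\[
(0.65\xi^2-2\xi+1.525)+0.35s/6>0.
\]
For $\xi\le1.6$, the two terms are at least $-0.0135$ and $0.0141$. For $1.6\le\xi\le1.7$, they are at least $-0.011$ and $0.012$. For $\xi\ge1.7$, both are positive.
\end{proof}

\section{Continuation Play After a Deviation}

We construct an equilibrium of the one-agent game with profit $w(\mu)$. The construction covers $\mu\in[0,\mu_\delta]\cup\{1\}$ for every $\delta$, and every $\mu$ for $\delta>\hat\delta$. For $\mu<\ha$ and $\delta>\hat\delta$ it is that of EMW. Its outcomes are the pooling and firing outcomes of Gerardi and Maestri (2020).

\subsection{Strategies and Beliefs}

The principal pools if $\mu\le\ha$ and excludes if $\mu>\ha$, apart from one randomization described in Case 3. The high type maximizes his flow payoff, and leaves if every contract makes it negative. The beliefs $0$ and $1$ are never revised, and at them the low type is myopic too. At other beliefs there are three cases.

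\emph{Case 1: no contract is acceptable to the high type.} The low type is myopic. Any acceptance leads to belief $1$.

In the other two cases, let $i_H$ be the high type's choice and let $i_L$ be the low type's myopically best contract. Let $g\ge0$ be the low type's flow gain from $i_L$ over $i_H$. Since the high type weakly prefers $i_H$,
\begin{equation}\label{e:g}
\Delta C(q_{i_H})+g\le\Delta C(q_{i_L})\le\bar y.
\end{equation}
Any contract other than $i_H$ leads to belief $1$.

\emph{Case 2: $\mu\le\mu_\delta$.} If $(1-\delta)g\le\delta D$, the low type takes $i_H$, which leaves the belief unchanged. Otherwise he takes $i_L$, and $i_H$ leads to belief $0$.

\emph{Case 3: $\mu>\ha$ and $\delta>\hat\delta$.} If $g=0$, the low type takes $i_H$, which leaves the belief unchanged. If $g>0$, he mixes between $i_H$ and $i_L$ so that $i_H$ leads to belief $\ha$. After $i_H$, the principal pools forever with probability $(1-\delta)g/(\delta D)$ and excludes otherwise. This probability is below one by \eqref{e:g}.

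\subsection{Verification}

The high type's continuation payoff is always zero, so myopic play is optimal for him. The low type's continuation payoff is $D$ under pooling and zero under exclusion. His prescribed choices are therefore optimal, and he is indifferent when he mixes.

Consider a one-period deviation by the principal. At beliefs $0$ and $1$ she cannot exceed $w(\mu)$, because the agent accepts only nonnegative flow payoffs. In Case 1 she earns at most $\mu\pi_L^*$. Whenever both types take $i_H$, she earns at most $(1-\delta)\pi_H^*+\delta w(\mu)\le w(\mu)$.

If the types separate in Case 2, then $q:=q_{i_H}$ and $y:=\Delta C(q)+g$ define a spot test. The low type earns a flow rent of at least $y$, at a quantity with $\Delta C(q_{i_L})\ge y$. The flow profit from him is thus at most $\pi_L^*-\ell(y)$. Her total profit is at most $\pi_H^*+N(\mu)\le\pi_H^*$.

If the low type mixes in Case 3, she earns at most $\pi_H^*=\ha\pi_L^*$ conditional on $i_H$, and at most $\pi_L^*$ conditional on $i_L$. Posteriors average to $\mu$, so her profit is at most $\mu\pi_L^*$. At belief $\ha$ she is indifferent between pooling and exclusion, so her randomization is optimal. Payoffs are bounded, and the one-shot deviation principle completes the verification.

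\begin{proof}[Proof of Claim \ref{c:impl}]
Follow the plan as long as the public distribution of histories is the prescribed one. Offers that leave this distribution unchanged leave the profit unchanged. At the first departure, every relationship switches to the one-agent equilibrium at its current belief, beginning with the response to the current menu. The relationships are then independent, so the continuation is an equilibrium. A deviation at date $t$ yields at most $W_t\le\Pi_t$.
\end{proof}

\end{document}
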